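\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Ca}{C_{\rm a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Rarefaction waves of the Vlasov-Maxwell system]{Stability of rarefaction waves of the collisionless relativistic Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a magnetized collisionless plasma joining two different uniform states, as described by the relativistic Vlasov-Maxwell system in two dimensions. Suppose that the plasma is hot and magnetically dominated, and that the Riemann problem for relativistic magnetohydrodynamics is solved by rarefaction waves. We prove that every global classical solution with finite initial relative entropy converges to this Riemann solution in the self-similar variable, at an algebraic rate. The waves and the perturbation may be arbitrarily large, and the perturbation need not be planar. The small Larmor radius limit for such Riemann data follows for all times. The proof is a weighted energy-Casimir estimate in which the gyration of the particles takes over the role of collisions.
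\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hot plasma with negligible collisions is governed by the relativistic Vlasov-Maxwell (RVM) system. For motion across a magnetic field of fixed direction, the system is two-dimensional and reads
\begin{equation}\label{RVM}
\left\{\begin{aligned}
&\pa_tf_\al+\frac{p}{p_0}\cdot\nabla_xf_\al+q_\al\Big(E+\frac{p^\perp}{p_0}B\Big)\cdot\nabla_pf_\al=0,\\
&\pa_tE_1=\pa_2B-J_1,\qquad \pa_tE_2=-\pa_1B-J_2,\\
&\pa_tB=\pa_2E_1-\pa_1E_2,\qquad \pa_1E_1+\pa_2E_2=\rho,\\
&[\rho,J]=\sum_\al q_\al\int_{\R^2}\Big[1,\frac{p}{p_0}\Big]f_\al\,dp .
\end{aligned}\right.
\end{equation}
The index $\al$ runs over finitely many species with masses $m_\al>0$ and charges $q_\al\neq0$, and $f_\al(t,x,p)\geq0$ is the distribution function. We have $x,p\in\R^2$, $p_0=(m_\al^2+|p|^2)^{1/2}$ and $p^\perp=(p_2,-p_1)$. The unknown $U=[f,E,B]$ is periodic in $x_2$, with an arbitrary period.

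Fix smooth nonincreasing functions $F_\al:[0,\infty)\to[0,\infty)$ which decay faster than any power and satisfy $F_\al(0)>0$ and $\sum_\al q_\al\int_0^\infty F_\al\,ds=0$. Given $\theta\in\R$, let
\begin{equation}\label{boost}
k_0=p_0\cosh\theta-p_1\sinh\theta,\qquad k=(p_1\cosh\theta-p_0\sinh\theta,\ p_2)
\end{equation}
be the energy and momentum in the frame moving with velocity $(\tanh\theta,0)$. For every $b>0$,
\begin{equation*}
\mathbf U[\theta,b]:\qquad f_\al=F_\al(|k|^2/b),\quad E=(0,b\sinh\theta),\quad B=b\cosh\theta
\end{equation*}
is a uniform steady solution of \eqref{RVM}. We prescribe initial data
\begin{equation}\label{ID}
U(0)=U_0,\qquad U_0\to\mathbf U[\theta_\pm,b_\pm]\quad\text{as }x_1\to\pm\infty,
\end{equation}
where the two end states are in general different.

On scales much larger than the Larmor radius, particles are expected to follow the field lines and to keep their magnetic moment $|k|^2/b$, so that the solution stays locally in the family $\mathbf U[\theta,b]$. This is the closure of Chew, Goldberger and Low \cite{CGL}. Conservation of magnetic flux and of momentum then gives the equations of transverse relativistic magnetohydrodynamics (MHD),
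\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\pa_t(b\cosh\theta)+\pa_1(b\sinh\theta)=0,\\
&\pa_t\big((w+b^2)\cosh\theta\sinh\theta\big)+\pa_1\big((w+b^2)\sinh^2\theta+P+\tfrac12b^2\big)=0.
\end{aligned}\right.
\end{equation}
Here the energy density, pressure and enthalpy of the particles are
\begin{equation*}
[e,P](b)=\sum_\al\int_{\R^2}\Big[k_0,\frac{|k|^2}{2k_0}\Big]F_\al(|k|^2/b)\,dk,\qquad w=e+P.
\end{equation*}
Suppose that the Riemann problem for \eqref{MHD} has a solution $[\theta^R,b^R](x_1/t)$ made of rarefaction waves. The question is whether the kinetic solution approaches
\begin{equation*}
U^R=[f^R,E^R,B^R]=\mathbf U[\theta^R,b^R](x_1/t)
\end{equation*}
as $t\to\infty$. Such waves are a standard model for the acceleration of magnetically dominated outflows in astrophysics \cite{GKS,LH}. There the fluid equations are used although the plasma is essentially collisionless.

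The stability of rarefaction waves has mostly been studied in the presence of dissipation. See Matsumura-Nishihara \cite{MN} and Liu-Xin \cite{LX} for the Navier-Stokes equations, and Liu-Yang-Yu-Zhao \cite{LYYZ} for the Boltzmann equation. With a self-consistent electric field, Duan-Liu treated the Navier-Stokes-Poisson and Vlasov-Poisson-Boltzmann systems \cite{DL1,DL2}, and Duan-Yang-Yu \cite{DYY} the Vlasov-Poisson-Landau system. The closest result for an electromagnetic kinetic model is that of Wang-Xu-Yang-Zhong \cite{WXYZ}. They obtain weak rarefaction waves as hydrodynamic limits of the one-dimensional Vlasov-Maxwell-Landau system, on finite time intervals and with fields vanishing at infinity. They also explain why their method does not give stability for all time.

Without collisions, large classical solutions of the two-dimensional RVM system were constructed by Glassey-Schaeffer \cite{GS} and Luk-Strain \cite{LS}. Suitable steady states are known to be stable by the energy-Casimir method; see Kruse-Rein \cite{KR} and Guo \cite{Guo}. Fluid limits have been justified on finite time intervals for nearly monokinetic or analytic data \cite{BMP,PS,GIRR}. We know of no previous result on the time-asymptotic stability of a rarefaction wave for the collisionless Vlasov-Maxwell system.

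Theorem \ref{main} gives such a result when the plasma is hot and magnetically dominated. It needs no smallness of the wave or of the perturbation. The difficulty is quantitative. The gradient of the wave decays like $1/t$, so Gronwall's inequality can at best bound a relative entropy by $t^C$. Since the wave itself carries an energy of order $t$, such a bound is useful only if $C<1$. There are three obstacles:
\begin{itemize}
\item The longitudinal field $E_1$ exerts a tension, and is therefore amplified by the expansion.
\item The pressure anisotropy, the heat flux and the drift current enter the entropy balance linearly, and nothing dissipates them.
\item One of the two light waves travels almost with the fan and is almost undamped.
\end{itemize}
We absorb the first by a weight and cancel the second by a corrector obtained from inverting the gyration operator. The corrector couples the particles to the light wave. We choose it so that this coupling, for perturbations of any size, is smaller than the available damping. In the end this comes down to the inequality $2/9<1/4$.

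Several ingredients have earlier sources. The relative entropy method goes back to Dafermos \cite{Da} and DiPerna \cite{Di}, and the use of level sets of $f$ in stability proofs to Marchioro-Pulvirenti \cite{MP}. Weights that vary across a wave were used by Goodman \cite{Go} and Kang-Vasseur \cite{KV}. A cross term proportional to the expansion rate was added to the energy in \cite{DL1} to control the electric tension. Our corrector is a term of this kind. It is the analogue of the microscopic correction of \cite{LYYZ}, with the collision operator replaced by gyration as in guiding-center theory.

Section 2 constructs the wave, states the stability theorem and proves it. Section 3 deduces the small Larmor radius limit. The pointwise inequality for the corrector is proved in the appendix.

\medskip
\noindent{\it Notations.} The symbol $\int\cdot\,dx$ means integration in $x_1$ and \emph{averaging} in $x_2$. Constants $\Ca$ are absolute. Constants $C$ may depend on $m_\al,q_\al,F_\al,\theta_\pm,b_\pm$, but not on the solution or the period, and $A\sim A'$ means $A/C\leq A'\leq CA$. We often drop the index $\al$. We write $v=k/k_0$, $k=|k|(\cos\varphi,\sin\varphi)$ and $a_+=\max\{a,0\}$ for a real expression $a$. The divergence $\dv$ is taken in $(t,x)$, and $\eta^0$, $\eta^1$ are the $\pa_t$- and $\pa_1$-components of a vector field $\eta$.

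\section{Large time behavior}

\subsection{Rarefaction waves}

For $0<\la<F_\al(0)$, the set $\{k:F_\al(|k|^2/b)>\la\}$ is a disc $|k|<r$, where $r^2/b$ depends only on $\al$ and $\la$. Put
\begin{equation*}
\mu=(m_\al^2+r^2)^{1/2},\qquad \lag u\rag=\sum_\al\int_0^{F_\al(0)}u\,d\la .
\end{equation*}
Then $b\pa_b\mu=r^2/(2\mu)$, and all moments $\lag\mu^j\rag$ are finite. The layer cake formula gives
\begin{equation}\label{thermo}
e=\frac{2\pi}{3}\lag\mu^3-m^3\rag,\qquad w=be'=\pi\lag r^2\mu\rag,\qquad bP'=\pi\Big\lag\frac{r^4}{2\mu}\Big\rag .
\end{equation}
Introduce the frame
\begin{equation*}
D=\cosh\theta\,\pa_t+\sinh\theta\,\pa_1,\qquad N=\sinh\theta\,\pa_t+\cosh\theta\,\pa_1,
\end{equation*}
for which $\dv D=N\theta$ and $\dv N=D\theta$. For Lipschitz solutions, \eqref{MHD} becomes
\begin{equation}\label{MHD2}
Db+bN\theta=0,\qquad D\theta+\frac{c^2}{b}Nb=0,\qquad c^2=\frac{b^2+bP'}{b^2+w}.
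\end{equation}
The characteristic speeds are $\tanh(\theta\mp\artanh c)$. We assume that the end states are joined through a state $[\theta_*,b_*]$ by the two rarefaction curves:
\begin{equation}\label{RR}
0<b_*\leq\min\{b_-,b_+\},\qquad
\theta_*=\theta_-+\int_{b_*}^{b_-}\frac{c}{b}\,db=\theta_+-\int_{b_*}^{b_+}\frac{c}{b}\,db .
\end{equation}
Either wave may be absent. We also assume, for a small absolute constant $\eps_0$, that
\begin{equation}\label{hot}
\sum_\al m_\al^3F_\al(0)\leq\eps_0\,e(b_*),\qquad e(b_*)\leq\eps_0\,b_*^2 .
\end{equation}
The first inequality says that the plasma is relativistically hot, and the second that the magnetic energy dominates. For example, take the Maxwell-J\"uttner profiles $F_\al(s)=A_\al\exp(-\sqrt{m_\al^2+b_*s}/T_\al)$. Then $e(b_*)\geq4\pi\sum_\al T_\al^3F_\al(0)$, so the first inequality holds when all $T_\al/m_\al$ are large. No upper bound is imposed on $b_\pm/b_*$.

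\begin{lemma}\label{L1}
Assume \eqref{hot} with $\eps_0$ small, and let $K=\pi\lag\mu^3\rag$. For all $b\geq b_*$:

\noindent$(i)$ $K\leq2\eps_0b^2$, $\ \lag m\mu^2\rag\leq\eps_0^{1/3}K$, and $\ \displaystyle(1-\Ca\eps_0)\frac{K}{4b^2}\leq1-c\leq\eps_0$.

\noindent$(ii)$ Along the curve $d\theta=-(c/b)\,db$, the function $\sigma=\theta-\artanh c$ satisfies
$$
\frac56\,\frac{d\sigma}{d\theta}\geq1+\frac1{25}.
$$
\end{lemma}

\begin{proof}
By \eqref{thermo}, $0\leq be'\leq\frac32e$. Hence \eqref{hot} remains true with $b$ in place of $b_*$. It follows that $\lag m^3\rag\leq\eps_0e\leq\eps_0K$ and $K=\frac32e+\pi\lag m^3\rag\leq2e$. H\"older's inequality gives the bound on $\lag m\mu^2\rag$. Next,
$$
1-c^2=\frac{\Delta}{b^2+w},\qquad \Delta=w-bP'=\frac\pi2\Big\lag\frac{\mu^4-m^4}{\mu}\Big\rag .
$$
Since $\frac12(1-\pi\eps_0)K\leq\Delta\leq\frac12K$ and $w\leq K$, we obtain $(i)$.

Applying $b\pa_b$ to the logarithm of $(\mu^4-m^4)/\mu=r^2(r^2+2m^2)/\mu$ gives $1+\frac{r^2}{r^2+2m^2}-\frac{r^2}{2\mu^2}\leq\frac32$. Thus $b\Delta'\leq\frac32\Delta$. Also $b(b^2+w)'=(1+c^2)(b^2+w)$. Therefore
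$$
\frac{d\sigma}{d\theta}=1-\frac{b}{2c^2}\big(\ln(1-c^2)\big)'\geq\frac32-\frac1{4c^2}.
$$
At $c=1$ the right-hand side is $\frac54$, and $\frac56\cdot\frac54>1+\frac1{25}$. This proves $(ii)$.
\end{proof}

By $(ii)$, the relation $\tanh\sigma=x_1/t$ defines a centered $1$-fan from $[\theta_-,b_-]$ to $[\theta_*,b_*]$. System \eqref{RVM} is invariant under the rotation $[x,p,E]\mapsto-[x,p,E]$, which changes the sign of $\theta$. This rotation exchanges the two families and so yields the $2$-fan. From now on $[\theta,b]=[\theta^R,b^R](x_1/t)$ is the resulting Riemann solution. It is Lipschitz in $x_1/t$ and smooth in each closed fan.

In the $1$-fan set $\Theta=N\theta$ and $\tau=(t^2-x_1^2)^{1/2}$. Then $\Theta>0$, and $t\Theta$ is a smooth function of $x_1/t$. A direct computation gives
$$
\frac{D\tau}{\tau}=N\sigma=\frac{\cosh(\theta-\sigma)}{\tau},\qquad \frac{N\tau}{\tau}=D\sigma=\frac{\sinh(\theta-\sigma)}{\tau}.
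$$
As $\tanh(\theta-\sigma)=c$, we conclude that for any $v_1\in\R$,
\begin{equation}\label{fan}
(D+v_1N)\big[\theta,\ \ln b,\ \ln\tau\big]=\Theta\Big[c+v_1,\ -\frac{c+v_1}{c},\ (1+cv_1)\frac{d\sigma}{d\theta}\Big].
\end{equation}

\subsection{Stability of the rarefaction wave}

We measure the perturbation in the local rest frame of the wave. For the fields, put
\begin{gather*}
\widetilde E=(E_1,\ E_2\cosh\theta-B\sinh\theta),\qquad \widetilde B=B\cosh\theta-E_2\sinh\theta-b,\\
Z_\pm=\tfrac12(\widetilde E_2\pm\widetilde B).
\end{gather*}
For the particles, regard $f_\al$ as a function of $(t,x,k)$ through \eqref{boost}. Set $\mu=0$ for $\la\geq F_\al(0)$, and for all $\la>0$ let
$$
\psi=k_0-\mu,\qquad \delta=\one_{\{f_\al>\la\}}-\one_{\{\psi<0\}} .
$$
Then $f_\al-f_\al^R=\int_0^\infty\delta\,d\la$ and $\psi\delta=|\psi||\delta|$. The relative entropy is
\begin{equation*}
h=\sum_\al\int_0^\infty\!\!\int_{\R^2}\psi\delta\,dk\,d\la+Z_+^2+Z_-^2+\frac12E_1^2,\qquad H(t)=\int h\,dx .
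\end{equation*}
At $t=0$ it is computed with the Riemann data. A \emph{classical solution} on $[0,T)$, $0<T\leq\infty$, is a $C^1$ solution of \eqref{RVM} such that, for every $j$, $p_0^jf_\al$ is bounded when $(t,x)$ stays in a compact set.

\begin{theorem}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. Assume \eqref{RR} and \eqref{hot}. Then there is $C_0$, depending only on $m_\al,q_\al,F_\al,\theta_\pm,b_\pm$, such that every classical solution on $[0,T)$ with $H(0)<\infty$ satisfies
\begin{equation}\label{est}
H(t)\leq C_0\,(1+H(0))\,(1+t)^{5/6},\qquad 0\leq t<T.
\end{equation}
In particular, if $T=\infty$, then for all $L\geq1$ and $t\geq1$,
\begin{gather}
\frac1t\int\big(|E-E^R|^2+|B-B^R|^2\big)\,dx\leq C(1+H(0))\,t^{-1/6},\label{asp1}\\
\frac1t\sum_\al\int_{|x_1|\leq Lt}\int_{\R^2}p_0|f_\al-f_\al^R|\,dp\,dx\leq CL(1+H(0))\,t^{-1/12}.\label{asp2}
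\end{gather}
\end{theorem}

The condition $H(0)<\infty$ holds for all classical data that agree with the end states for large $|x_1|$. The theorem is an estimate for all classical solutions, and its proof uses no existence theory. Concerning existence, Glassey and Schaeffer \cite{GS} proved that finite energy data of any size, with $f_0\in C_b^1$, fields in $C^2_b$ and bounded momentum support, have a unique global $C^1$ solution. See \cite[Theorem 1.1]{LS} for a statement with one species; further species add terms of the same form to $\rho$ and $J$. Smooth data \eqref{ID} with bounded momentum support reduce to this case. One cuts them off outside a large disc, restores Gauss's law by adding particles in the cutoff region, and uses the finite speed of propagation. For such data $T=\infty$.

The assumption \eqref{hot} is a real restriction on the background. We prove nothing about cold or weakly magnetized plasmas, or about three dimensions, and we do not claim that $5/6$ is optimal. The main step is the following a priori estimate.

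\begin{proposition}\label{apriori}
Under the assumptions of Theorem \ref{main}, there is $t_0\geq1$, depending on the same quantities as $C_0$, such that
\begin{equation*}
H(t)\leq C\,t^{5/6}\,(1+H(t_0)),\qquad t_0\leq t<T.
\end{equation*}
\end{proposition}

\subsection{A priori estimate}

For $\la<F_\al(0)$, let
$$
z=k_0/\mu,\qquad \varpi=\min\{1,z^{-1/2}\},\qquad\text{so that}\quad dk=\mu^2z\,dz\,d\varphi .
$$
For $a\geq0$ and $a'>0$ we have
\begin{equation}\label{ray}
\int_I\big(a\varpi-a'|z-1|\big)_+\,z\,dz\leq\frac{a^2}{2a'},\qquad I=(0,1)\ \text{ or }\ I=(1,\infty).
\end{equation}
This is clear on $(0,1)$. On $(1,\infty)$, use the variable $u=\int_1^z\sqrt s\,ds\leq\sqrt z(z-1)$, in which the integrand is at most $(a-a'u)_+\,du$.

\begin{lemma}\label{L2}
For each $j\geq1$,
\begin{gather}
\Big\lag\int\mu^j\varpi|\delta|\,dk\Big\rag\leq C_jh^{1/2},\label{co1}\\
\sum_\al\int p_0|f_\al-f^R_\al|\,dp+\Big\lag\int\mu^2z^{1/2}|\delta|\,dk\Big\rag\leq C(h^{1/2}+h).\label{co2}
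\end{gather}
Moreover $1+h\sim1+\mathfrak e$, where $\mathfrak e=\sum_\al\int p_0f_\al\,dp+\frac12(|E|^2+B^2)$.
\end{lemma}

\begin{proof}
By \eqref{ray}, $\int(y\mu^j\varpi-|\psi|)_+dk\leq2\pi y^2\mu^{2j+1}$ for $y>0$. Hence $y$ times the left-hand side of \eqref{co1} is at most $h+C_jy^2$, and we optimize in $y$. For $\la<F_\al(0)$ we have
$$
k_0\leq\mu\varpi+\tfrac32|\psi|,\qquad \mu^2z^{1/2}\leq k_0+(\mu^2+\mu^4)\varpi,
$$
the second by separating $z\geq\mu^2$ from $z<\mu^2$. For $\la\geq F_\al(0)$ we have $k_0=\psi$. Since $p_0\,dp\sim k_0\,dk$, this proves \eqref{co2} and $\mathfrak e\leq C(1+h)$. The reverse bound follows from $\psi\delta\leq k_0\one_{\{f>\la\}}+\mu\one_{\{\psi<0\}}$.
\end{proof}

The perturbation of the Lorentz force per unit charge is
\begin{equation}\label{force}
\Phi=\widetilde E+v^\perp\widetilde B=Z_-(-v_2,1+v_1)+Z_+(v_2,1-v_1)+(E_1,0).
\end{equation}
In the $1$-fan we shall use the functions
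\begin{gather*}
A=(1+c)(1+v_1)+\frac{1+cv_1}{25},\qquad \beta=(c+v_1)\Big(k_1-\frac{r^2}{2c\mu}\Big),\\
G=-\mu\varpi k_2\Big(\frac{v_1}{2}+c-\frac{|v|^2}{2c}\Big),\qquad W=A\psi+\beta+\frac{\pa_\varphi G}{k_0}.
\end{gather*}
For $\la\geq F_\al(0)$ we set $\beta=(c+v_1)k_1$, and $G$, $W$ are not needed. The next lemma is proved in the appendix.

\begin{lemma}\label{L3}
Let $\la<F_\al(0)$ and $0\leq1-c\leq\eps_0$, with $\eps_0$ small. Then $W\delta\geq0$, $|\nabla_kG|\leq\Ca\mu\varpi$, and
\begin{multline*}
\int\Big(\frac1b\,\Phi\cdot\nabla_kG-W\Big)\delta\,dk\\
\leq\frac1{b^2}\Big\{\Big(\frac{2\pi}{9}\mu^3+\Ca m\mu^2+\Ca(1-c)\mu^3\Big)Z_-^2+\Ca\mu^3(Z_+^2+E_1^2)\Big\}.
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{apriori}]
The proof has four steps. We compute in the $1$-fan; the $2$-fan is its image under the rotation described above.

\medskip
\noindent{\bf Step 1.} {\it The relative entropy identity.}

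For a function $u(t,x,k)$, define the vector field
$$
\CJ[u]=\int u\,(D+v_1N+v_2\pa_2)\,dk .
$$
We have $dp/p_0=dk/k_0$ and $p_0\pa_t+p\cdot\nabla_x=k_0(D+v_1N+v_2\pa_2)$. Differentiating \eqref{boost} along characteristics shows that, in the variables $(t,x,k)$, the Vlasov operator is $k_0/p_0$ times
\begin{equation*}
\begin{gathered}
\CL=\CL_0-\frac{qb}{k_0}\pa_\varphi+q\,\Phi\cdot\nabla_k,\\
\CL_0=D+v_1N+v_2\pa_2-k_0(D\theta+v_1N\theta)\pa_{k_1}.
\end{gathered}
\end{equation*}
Hence, if $\chi$ is a distributional solution of the Vlasov equation, $u$ is locally Lipschitz, and $\chi$ or $u$ has bounded support in $k$, then
\begin{equation}\label{transport}
\dv\CJ[\chi u]=\int\chi\,\CL u\,dk .
\end{equation}
We use this with $\chi=\one_{\{f>\la\}}$ and with $\chi=1$. Locally in $(t,x)$, the set $\{f>\la\}$ is empty for large $\la$ and has radius $O(\la^{-1/j})$ for every $j$. So all integrals in $\la$ below converge absolutely.

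By \eqref{fan},
$$
\CL k_0=qv\cdot\widetilde E-\Theta(c+v_1)k_1,\qquad \CL\mu=-\Theta(c+v_1)\frac{r^2}{2c\mu}\quad(\la<F_\al(0)).
$$
Thus $\CL\psi=qv\cdot\widetilde E-\Theta\beta$ for all $\la$. Apply \eqref{transport} to $[\chi,u]=[\one_{\{f>\la\}},\psi]$ and to $[\chi,u]=[1,\min\{\psi,0\}]$, subtract, and sum. This gives
\begin{equation}\label{matter}
\dv\sum_\al\int_0^\infty\CJ[\psi\delta]\,d\la=\widetilde J\cdot\widetilde E-\Theta\sum_\al\int_0^\infty\!\!\int\beta\delta\,dk\,d\la,
\end{equation}
where $\widetilde J=\sum_\al q_\al\int vf_\al\,dk=(J_1\cosh\theta-\rho\sinh\theta,\ J_2)$.

Maxwell's equations give $(\pa_t\pm\pa_1)(E_2\pm B)=-J_2\pm\pa_2E_1$. Insert
$$
E_2\pm B=\exp(\pm\theta)(2Z_\pm\pm b),\qquad \pa_t\pm\pa_1=\exp(\mp\theta)(D\pm N),
$$
and use \eqref{fan}. Together with the equation for $\pa_tE_1$ and Gauss's law, we find
\begin{equation}\label{field}
\begin{gathered}
2(D\pm N)Z_\pm+2(1\pm c)\Theta Z_\pm=\bar J-J_2\pm\pa_2E_1,\qquad \bar J=\frac{1-c^2}{c}\,b\,\Theta,\\
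DE_1=\pa_2\widetilde B-\widetilde J_1 .
\end{gathered}
\end{equation}
Define the entropy current
$$
\eta=\sum_\al\int_0^\infty\CJ[\psi\delta]\,d\la+Z_+^2(D+N)+Z_-^2(D-N)+\frac12E_1^2D-E_1\widetilde B\,\pa_2 .
$$
It is continuous for $t>0$. Up to a multiple of $\pa_2$, it is a nonnegative combination of vectors $D+v_1N$ with $|v_1|\leq1$. Therefore
\begin{equation}\label{causal}
|\eta^1|\leq\eta^0,\qquad \eta^0\sim h .
\end{equation}
Since $\dv(D\pm N)=(1\pm c)\Theta$ and $\dv D=\Theta$, equations \eqref{matter} and \eqref{field} yield
\begin{equation}\label{identity}
\dv\eta=\bar J\widetilde E_2-\Theta\Big\{\sum_\al\int_0^\infty\!\!\int\beta\delta\,dk\,d\la+(1+c)Z_+^2+(1-c)Z_-^2-\frac12E_1^2\Big\}.
\end{equation}
Outside the fans, the same computation gives $\dv\eta=0$.

\medskip
\noindent{\bf Step 2.} {\it The weight.}

Extend $\tau$ by zero to $|x_1|>t$, and fix $\kappa>0$ such that $\tau>\kappa t$ in both closed fans. Let
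$$
\omega=\big(\max\{\tau,\kappa t\}\big)^{-5/6}\exp|\theta-\theta_*|\sim t^{-5/6}.
$$
The function $\max\{\tau,\kappa t\}$ is nondecreasing along $D+v_1N$ for $|v_1|\leq1$. Hence $\dv(\omega\eta)\leq0$ outside the fans.

In the $1$-fan we have $\theta\leq\theta_*$. So \eqref{fan} and Lemma \ref{L1}$(ii)$ give, for $|v_1|\leq1$,
$$
(D+v_1N)\ln\omega\leq-\Theta\Big(\frac{26}{25}(1+cv_1)+c+v_1\Big)=-\Theta A .
$$
We use this with $v_1=1,-1,0$ for the terms $Z_+^2$, $Z_-^2$, $\frac12E_1^2$ of $\eta$. At $v_1=0$ we have $A\geq1+c$, which absorbs the last term of \eqref{identity}. The levels $\la\geq F_\al(0)$ can be dropped: there $\delta\geq0$ and $A\psi+\beta=k_0(A+(c+v_1)v_1)\geq0$. We arrive at
\begin{equation}\label{weighted}
\dv(\omega\eta)\leq\omega\bar J\widetilde E_2-\omega\Theta\Big\{\Big\lag\int(A\psi+\beta)\delta\,dk\Big\rag+Q\Big\},
\end{equation}
where
$$
Q=(1-c)Z_-^2+Z_+^2+\frac14E_1^2 .
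$$

\medskip
\noindent{\bf Step 3.} {\it Cancellation of the linear terms.}

The terms in \eqref{weighted} containing $\bar J$ and $\beta$ are linear in the perturbation. For $t\geq1$, let $d(t,x_1)$ be the distance from $x_1$ to the complement of the fan at time $t$. Put
$$
\zeta=\min\{1,t^{-1/2}d\},\qquad a=\zeta\omega\Theta,\qquad g=\frac{a\,G}{qb},\qquad \eta_c=\lag\CJ[g\delta]\rag .
$$
These vanish at the edges of the fan and are extended by zero. Let $\Sigma$ be the part of the fan where $\zeta<1$. Its time slices have length at most $2t^{1/2}$.

The function $g$ is odd in $k_2$ and independent of $x_2$. So $\CJ[g\one_{\{\psi<0\}}]$ is a multiple of $\pa_2$ independent of $x_2$, and has zero divergence. By \eqref{transport},
\begin{equation}\label{divc}
\begin{gathered}
\dv\eta_c=\Big\lag\int\delta\,\CL g\,dk\Big\rag+\Big\lag\int_{|k|<r}\CL g\,dk\Big\rag,\\
\CL g=\CL_0g-a\frac{\pa_\varphi G}{k_0}+\frac ab\,\Phi\cdot\nabla_kG .
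\end{gathered}
\end{equation}
Over the disc $|k|<r$, the functions $\CL_0g$ and $\pa_{k_1}G$ integrate to zero because they are odd in $k_2$. So does $v^\perp\cdot\nabla_kG=-\pa_\varphi G/k_0$. By the divergence theorem, \eqref{thermo} and \eqref{MHD2},
$$
\Big\lag\int_{|k|<r}\pa_{k_2}G\,dk\Big\rag=-\Big\lag\pi r^2\Big(c\mu-\frac{r^2}{2c\mu}\Big)\Big\rag=-\Big(cw-\frac{bP'}{c}\Big)=-\frac{1-c^2}{c}\,b^2 .
$$
Thus the second term of $\dv\eta_c$ equals $-\zeta\omega\bar J\widetilde E_2$. Adding \eqref{weighted} and \eqref{divc}, we get
\begin{equation}\label{sum}
\dv(\omega\eta+\eta_c)\leq-\zeta\omega\Theta I_1-(1-\zeta)\omega\Theta I_2+I_3,
\end{equation}
with
\begin{align*}
I_1&=Q+\Big\lag\int\Big(W-\frac1b\,\Phi\cdot\nabla_kG\Big)\delta\,dk\Big\rag,\\
I_2&=Q+\Big\lag\int\Big(W-\frac{\pa_\varphi G}{k_0}\Big)\delta\,dk\Big\rag-\frac{1-c^2}{c}\,b\widetilde E_2,\qquad
I_3=\Big\lag\int\delta\,\CL_0g\,dk\Big\rag .
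\end{align*}

By Lemmas \ref{L3} and \ref{L1}$(i)$,
\begin{equation}\label{I1}
I_1\geq\Big(\frac14-\frac29-\Ca\eps_0^{1/3}\Big)\frac{K}{b^2}Z_-^2+\Big(\frac14-\Ca\eps_0\Big)(Z_+^2+E_1^2)\geq0
\end{equation}
for $\eps_0$ small. We now fix $\eps_0$. Since $W\delta\geq0$ and $|\pa_\varphi G|/k_0\leq\Ca\mu\varpi$, estimate \eqref{co1} gives $I_2\geq-Ch^{1/2}$.

To bound $I_3$, note that $G$ depends on $(t,x)$ only through $b$, and that
$$
|G|+|\pa_bG|+k_0|\nabla_kG|\leq C\mu\varpi k_0\leq C\mu^2z^{1/2}.
$$
In the fan we also have $a\leq Ct^{-11/6}$, $|\nabla_{t,x}[\theta,b]|\leq C/t$ and
$$
|\nabla_{t,x}a|\leq Ct^{-5/6}(t^{-3/2}\one_\Sigma+t^{-2}).
$$
Thus $I_3$ and $\eta_c^0$ are controlled by \eqref{co2}.

Include the corrector of the $2$-fan in $\eta_c$, and its edge layers in $\Sigma$. For $t\geq1$ and all $x$, we have shown that
\begin{gather}
\dv(\omega\eta+\eta_c)\leq Ct^{-5/6}\Big\{t^{-1}\one_\Sigma h^{1/2}+\big(t^{-3/2}\one_\Sigma+t^{-2}\one_{\{|x_1|<t\}}\big)(h^{1/2}+h)\Big\},\label{final}\\
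|\eta_c^0|\leq Ct^{-11/6}\,\one_{\{|x_1|<t\}}\,(h^{1/2}+h).\label{size}
\end{gather}

\medskip
\noindent{\bf Step 4.} {\it Integration in time.}

For $\ell>0$ and $1\leq t\leq\ell/2$, $t<T$, set
$$
H_\ell(t)=\int_{|x_1|\leq\ell-t}h\,dx,\qquad \CE(t)=t^{-5/6}+\int_{|x_1|\leq\ell-t}(\omega\eta^0+\eta_c^0)\,dx .
$$
By \eqref{size} and the Cauchy-Schwarz inequality, the contribution of $\eta_c^0$ is at most $Ct^{-4/3}(1+H_\ell)$. So we can choose $t_0$, independent of the solution and of $\ell$, such that
$$
\CE(t)\sim t^{-5/6}(1+H_\ell(t)),\qquad t\geq t_0 .
$$
Integrate \eqref{final} over the region $t_0\leq s\leq t$, $|x_1|\leq\ell-s$. On its lateral boundary, $\eta_c$ vanishes and the outward flux of $\omega\eta$ is nonnegative by \eqref{causal}. As $\Sigma$ has length at most $4s^{1/2}$ at time $s$, we obtain
\begin{align*}
\CE(t)&\leq\CE(t_0)+C\int_{t_0}^ts^{-5/6}\big(s^{-3/4}H_\ell^{1/2}+s^{-3/2}H_\ell\big)\,ds\\
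&\leq\CE(t_0)+C\int_{t_0}^t\big(s^{-7/6}\CE^{1/2}+s^{-3/2}\CE\big)\,ds .
\end{align*}
Both powers of $s$ are integrable at infinity. Gronwall's inequality gives $\CE(t)\leq C(1+\CE(t_0))$, and the proposition follows on letting $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\leq t_0$. In the regions $\pm x_1>t$ the wave is constant and $\dv\eta=0$. By \eqref{causal},
$$
\int_{|x_1|>t}h(t)\,dx\leq CH(0).
$$
The usual energy density $\mathfrak e$ satisfies a conservation law whose $x_1$-flux is bounded by $\mathfrak e$. With Lemma \ref{L2}, this gives
$$
\int_{|x_1|\leq t}h(t)\,dx\leq C+C\int_{|x_1|\leq2t_0}\mathfrak e(0)\,dx\leq C(1+H(0)).
$$
Hence \eqref{est} holds for $t\leq t_0$, and Proposition \ref{apriori} extends it to all $t<T$. Estimate \eqref{asp1} follows because $|E-E^R|^2+|B-B^R|^2\leq Ch$. By \eqref{co2}, the left-hand side of \eqref{asp2} is at most $C\{(LH/t)^{1/2}+H/t\}$, which proves \eqref{asp2}.
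\end{proof}

\section{Small Larmor radius limit}

Replace every charge $q_\al$ in \eqref{RVM} by $q_\al/\varepsilon$. The Larmor radius and the Debye length are then of order $\varepsilon$. System \eqref{MHD} and the wave $U^R$ do not change. Let $H^\varepsilon(t)$ be the relative entropy of a solution $U^\varepsilon$ with respect to $U^R$.

\begin{theorem}\label{limit}
Assume \eqref{RR} and \eqref{hot}. Every classical solution $U^\varepsilon$ satisfies, on its whole interval of existence,
$$
H^\varepsilon(t)\leq C_0\big(\varepsilon^{1/6}+\varepsilon^{-5/6}H^\varepsilon(0)\big)(\varepsilon+t)^{5/6}.
$$
In particular, suppose that the solutions are global and $H^\varepsilon(0)=o(\varepsilon^{5/6})$. Then, uniformly on bounded time intervals, $[E^\varepsilon,B^\varepsilon]-[E^R,B^R]\to0$ in $L^2_x$, and $f^\varepsilon-f^R\to0$ in $L^1(p_0\,dp\,dx)$ locally in $x$.
\end{theorem}

\begin{proof}
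The function $U(t,x,p)=U^\varepsilon(\varepsilon t,\varepsilon x,p)$ solves \eqref{RVM}, and $H^\varepsilon(t)=\varepsilon H(t/\varepsilon)$. Since $C_0$ does not depend on the period in $x_2$, the estimate follows from \eqref{est}. The convergence follows from Lemma \ref{L2}.
\end{proof}

For example, take $U^\varepsilon(0)=\mathbf U[\theta_0,b_0](x_1/\varepsilon)$, where $\theta_0$ and $b_0>0$ are smooth and equal to the end values outside a bounded interval. These data satisfy Gauss's law, and $H^\varepsilon(0)=O(\varepsilon)$.

\section{Appendix}

Here we prove Lemma \ref{L3}. Of $\delta$ we use only that $|\delta|\leq1$ and $\psi\delta\geq0$. Put
$$
n=1-|v|^2=m^2/k_0^2,\qquad \Lambda=1+cv_1 .
$$
We shall use the elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
1-|v|\leq n\leq2\Lambda,\qquad 1-c\leq\Lambda,\qquad v_2^2\leq2(1+v_1)\leq4\Lambda,\\
nz=\frac{m^2}{k_0\mu}\leq\min\Big\{\sqrt n,\frac m\mu\Big\}.
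\end{gathered}
\end{equation}

\medskip
\noindent{\bf Step 1.} {\it Lower bound for $W/\psi$.}

Since $\pa_\varphi k_2=k_1$ and $\pa_\varphi(k_1k_2)=2k_1^2-|k|^2$, we have
$$
\frac{\pa_\varphi G}{k_0}=-\frac\varpi z\,(c+v_1)\Big(k_1-\frac{|k|^2}{2ck_0}\Big).
$$
Insert $k_1=\mu zv_1$, $|k|^2/k_0=\mu z|v|^2$ and $r^2/\mu=\mu(1-nz^2)$. With $y=(1-\varpi)/(z-1)\in[0,\frac12]$, we find
$$
\frac W\psi=M+\frac{\Lambda}{25},\qquad M=(1+c)(1+v_1)+(c+v_1)\nu,
$$
where
$$
\nu=(1+y)v_1-\frac{y|v|^2}{2c}+\frac{n(z+1)}{2c}.
$$

Suppose first that $c+v_1\geq0$. We have $\nu\geq\nu_0:=(1+y)v_1-y/(2c)$ and $\nu_0\leq1+v_1$. Hence $(c+v_1)\nu\geq(1+v_1)(\nu_0-(1-c))$, and
$$
M\geq(1+v_1)\Big(2+(1+y)v_1-\frac y2-3(1-c)\Big)\geq\frac32(1+v_1)^2-6\eps_0\Lambda .
$$
The last step uses $2+(1+y)v_1-\frac y2-\frac32(1+v_1)=\frac{1-y}2-(\frac12-y)v_1\geq0$.

Suppose next that $c+v_1<0$. Then $n\leq1-c^2\leq2\eps_0$, and \eqref{elem} gives $\nu\leq-c+\sqrt n/c<0$. Thus $M\geq(1+c)(1+v_1)\geq\frac32(1+v_1)^2$.

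In both cases we use $1+v_1\geq|v|(1+\cos\varphi)$ and \eqref{elem}. For $\eps_0$ small, we obtain
\begin{equation}\label{lower}
\frac W\psi\geq\frac32|v|^2(1+\cos\varphi)^2+\frac{n+(1-c)+\Lambda}{120}.
\end{equation}
In particular $W\delta\geq0$.

\medskip
\noindent{\bf Step 2.} {\it The gradient of $G$.}

Write $G=G_0+G_1$, with
$$
G_0=-\frac{\mu\varpi}{2}k_2(1+v_1),\qquad G_1=-\frac{\mu\varpi}{2c}k_2\big(n-(1-c)(1+2c)\big).
$$
As $|\nabla_k\varpi|\leq\varpi/k_0$ and $|\nabla_kn|\leq2n/k_0$, we have $|\nabla_kG_1|\leq\Ca\mu\varpi(n+1-c)$. Let $j=1$ for $z<1$ and $j=\frac32$ for $z>1$. Then $\nabla_k(\varpi/k_0)=-j\varpi v/k_0^2$, and so
$$
\nabla_kG_0=-\frac{\mu\varpi}{2}\Big\{(1+v_1)\big((0,1)-jv_2v\big)+v_2\,(1+v_1,v_2)\Big\}.
$$
By \eqref{elem}, $|\nabla_kG_0|\leq\Ca\mu\varpi\Lambda$. This proves the bound on $\nabla_kG$. Moreover,
\begin{align*}
(-v_2,1+v_1)\cdot\nabla_kG_0&=-\frac{\mu\varpi}{2}(1+v_1)(1+v_1-jv_2^2)\\
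&=-\mu\varpi\big(|v|^2\Gamma_j+O(n)\big),
\end{align*}
where
$$
\Gamma_1=\frac12(1+\cos\varphi)^2\cos\varphi,\qquad \Gamma_{3/2}=\frac14(1+\cos\varphi)^2(3\cos\varphi-1).
$$
In view of \eqref{force}, it follows that
\begin{equation}\label{split}
\big|\Phi\cdot\nabla_kG+\mu\varpi|v|^2\Gamma_jZ_-\big|\leq\Ca\mu\varpi\big\{(n+1-c)|Z_-|+\Lambda(|Z_+|+|E_1|)\big\}.
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it Integration along rays.}

We pair the terms of \eqref{split} with the corresponding terms of \eqref{lower}. The main pair contributes
$$
\mu^3\iint|v|^2\Big(-\varpi\Gamma_j\frac{Z_-}{b}\,\delta-\frac32(1+\cos\varphi)^2|z-1||\delta|\Big)z\,dz\,d\varphi .
$$
Fix $\varphi$. By \eqref{ray}, each of the ranges $z<1$ and $z>1$ contributes at most $\mu^3(Z_-/b)^2\gamma_j$, where $\gamma_j=\Gamma_j^2/(3(1+\cos\varphi)^2)$. Explicitly,
$$
\gamma_1=\frac{(1+\cos\varphi)^2\cos^2\varphi}{12},\qquad \gamma_{3/2}=\frac{(1+\cos\varphi)^2(3\cos\varphi-1)^2}{48}.
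$$
If $\cos\varphi\geq\frac13$, then $0\leq\Gamma_{3/2}\leq\Gamma_1$. Since $\delta\leq0$ for $z<1$ and $\delta\geq0$ for $z>1$, at most one range makes a positive contribution, and the total is bounded using $\gamma_1$ alone. If $\cos\varphi<\frac13$, then $|(1+\cos\varphi)(3\cos\varphi-1)|\leq\frac43$, so $\gamma_{3/2}\leq\frac1{27}$. Hence the main pair is at most $\mu^3(Z_-/b)^2$ times
$$
\int_0^{2\pi}\Big(\gamma_1+\frac1{27}\Big)d\varphi=\frac{7\pi}{48}+\frac{2\pi}{27}=\frac{95\pi}{432}<\frac{2\pi}{9}.
$$

Each of the three remaining pairs is bounded by
$$
\mu^3\iint\Xi\,\Big(\Ca\varpi\frac Yb-\frac{|z-1|}{120}\Big)_+z\,dz\,d\varphi,
$$
where $[\Xi,Y]$ is one of
$$
[1-c,\ |Z_-|],\qquad[\Lambda,\ |Z_+|+|E_1|],\qquad[n,\ |Z_-|].
$$
By \eqref{ray} and $\Lambda\leq2$, the first two are at most $\Ca(1-c)\mu^3Z_-^2/b^2$ and $\Ca\mu^3(Z_+^2+E_1^2)/b^2$. In the third we use $nz\leq m/\mu$ and $\varpi\leq1$, which gives $\Ca m\mu^2Z_-^2/b^2$. Adding the four contributions proves Lemma \ref{L3}. \qed

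\end{document}
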